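\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Prf}{\noindent{\bf Proof}.\quad }
\newcommand{\qed}{\hfill$\Box$}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\title{Recognizing PM--Compact and\\ Birkhoff--von Neumann Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a $1$--factor is PM--compact if any two vertices of its perfect
matching polytope are adjacent. It is Birkhoff--von Neumann if this polytope
is defined by the non--negativity and degree constraints alone. Carvalho,
Kothari, Wang and Lin asked whether these properties can be decided in
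polynomial time. In this paper we show that the first can, by proving that a
PM--compact graph has only polynomially many $1$--factors. For the second we
give a randomized polynomial time algorithm with one--sided error, which
comes from the relation between the sign of a permutation and the parity of
its number of cycles. In particular, the recognition of solid bricks is in
coRP. We do not derandomize this second algorithm.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and loopless. Parallel edges are allowed
unless a graph is called simple, and two parallel edges form a cycle of
length two. We write $n$ and $m$ for the numbers of vertices and edges.

Let $G$ be a graph with a $1$--factor. Its {\em perfect matching polytope}
is the convex hull of the incidence vectors of its $1$--factors. We call $G$
{\em PM--compact} if any two vertices of this polytope are adjacent. We call
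$G$ {\em Birkhoff--von Neumann} if the polytope contains every non--negative
edge weighting with total weight one at each vertex. For instance, $K_4$ and
$K_{3,3}$ have both properties, the triangular prism and the Petersen graph
have only the first, and the cube has only the second.

Both properties concern {\em conformal bicycles}, i.e.\ pairs of disjoint
cycles $C_1,C_2$ such that $G-V(C_1)-V(C_2)$ has a $1$--factor. Such a
bicycle is {\em even} or {\em odd} according as both cycles are even or both
are odd. A graph with a $1$--factor is PM--compact precisely when it has no
even conformal bicycle \cite{BR,Ch}, and Birkhoff--von Neumann precisely
when it has no odd one \cite{Ba}. So both recognition problems are in coNP.
Carvalho, Kothari, Wang and Lin \cite{CKWL} ask, for each of them, whether
it is in NP and whether it is in P.

Earlier work deals with special classes. PM--compact graphs are
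characterized among bipartite and near--bipartite graphs in \cite{WLC} and
among claw--free cubic graphs in \cite{WSLC}, and planar PM--compact bricks
are the subject of the recent paper \cite{ZLL}. Carvalho, Lucchesi and Murty
showed that the Birkhoff--von Neumann bricks are the solid bricks
\cite{CLM1}, and determined the planar ones \cite{CLM2}. The non--planar
case is one of the two unsolved problems of \cite{LCKM}, and the recognition
problem is again recorded as open in \cite{LS}. The graphs having both
properties are determined in \cite{CKWL}.

Our starting point is the method of Abreu, Labbate and Sheehan \cite{ALS}.
They view the directed $2$--factors of a digraph as $1$--factors of a
bipartite graph, and read the parity of the number of cycles from the sign
of the corresponding term of a determinant. The link between signs and even
directed cycles appears already in \cite{VY}. We combine it with computation
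modulo powers of two, an idea due to Valiant \cite{Va} and developed in
\cite{BH,HN,BHK}. The closest precedent is the theorem of Pant and Singh
\cite{PS} that the recognition of Pfaffian graphs is in coRP.

Here we treat both problems for arbitrary graphs. In Section \ref{odd} we
use the sign of a determinant to cancel the terms with only even cycles, and
so obtain the generating function of the odd conformal bicycles modulo two
(Theorem \ref{identity}). This gives randomized polynomial time recognition
of Birkhoff--von Neumann graphs and of solid graphs (Theorem \ref{oddalg}
and Corollary \ref{solid}). Whether these two problems are in P, or in NP,
remains open. In Section \ref{even} we answer both questions for PM--compact
graphs: their recognition is in P (Theorem \ref{evenalg}). Signs show that a
bipartite PM--compact graph has at most $m+3$ $1$--factors. We prove a
polynomial bound for all graphs (Theorem \ref{few}) by a separate argument,
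a reduction to cubic graphs. The exponent that we obtain is very large.

\section{Preliminaries}\label{Pre}

The graph with no vertices is regarded as having exactly one $1$--factor.
For $X\subseteq V(G)$, let $\partial X$ be the set of edges with exactly one
end in $X$. We use the two properties only in the following form. Part (i)
is due to Balinski and Russakoff \cite{BR} and Chv\'atal \cite{Ch}, and part
(ii) to Balas \cite{Ba}; see also \cite[Section 1]{CKWL}.

\begin{theorem}\label{char}
Let $G$ be a graph with a $1$--factor.
\begin{enumerate}
\item[(i)] $G$ is PM--compact if and only if the symmetric difference of any
two distinct $1$--factors is a single cycle or, equivalently, $G$ has no
even conformal bicycle.
\item[(ii)] $G$ is Birkhoff--von Neumann if and only if it has no odd
conformal bicycle.\qed
\end{enumerate}
\end{theorem}

We need a theorem of Kotzig \cite{Ko}:

\begin{theorem}\label{Kotzig}
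If a graph with at least one vertex has a unique $1$--factor, then some edge
of this $1$--factor is a bridge.\qed
\end{theorem}

We also need a theorem of Esperet, Kardo\v{s}, King, Kr\'al' and Norine
\cite{EKKKN}:

\begin{theorem}\label{LovPlu}
A simple bridgeless cubic graph on $n$ vertices has at least $2^{n/3656}$
$1$--factors.\qed
\end{theorem}

A family $\mathcal F$ of sets {\em shatters} a set $S$ if every subset of
$S$ equals $F\cap S$ for some $F\in\mathcal F$. Sauer \cite{Sa} and Shelah
\cite{Sh} proved:

\begin{theorem}\label{Sauer}
A family of subsets of an $m$--set which shatters no set of size $d+1$ has
at most $\sum_{i\le d}\binom mi\le (m+1)^d$ members.\qed
\end{theorem}

The Schwartz--Zippel lemma \cite{Sc,Zi} is the following statement.

\begin{lemma}\label{SZ}
A non--zero polynomial of total degree $d$ over a finite field $\mathbb F$
vanishes at a uniformly random point with probability at most
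$d/|\mathbb F|$.\qed
\end{lemma}

For the rest of this section let $G$ be a simple graph on
$V=\{1,\ldots,n\}$, with $n$ even. Give each edge $e$ a variable $x_e$, and
put $x^S=\prod_{e\in S}x_e$ for $S\subseteq E(G)$. Define $n\times n$
matrices $A$ and $K$ by
$$A_{ab}=A_{ba}=K_{ab}=-K_{ba}=x_{ab}\qquad (ab\in E(G),\ a<b),$$
all other entries being zero. We write $K[X]$ for the principal submatrix
on $X$.

Let $h_S=\sum x^L$, where the sum is over the $1$--factors $L$ containing
$S$. We abbreviate $h_\emptyset$, $h_{\{e\}}$ and $h_{\{e,f\}}$ to $h$,
$h_e$ and $h_{ef}$, and we write $h(x^2)$ for the result of squaring every
variable in $h$. Edges $ab$ and $cd$ {\em cross} if they can be named so
that $a<c<b<d$. If $cr(L)$ is the number of crossing pairs in $L$, then the
Pfaffian of $K$ is
$$\Pf K=\sum_L(-1)^{cr(L)}x^L,$$
and $\det K=(\Pf K)^2$; see \cite[Chapter 8]{LP} for background.
Congruences between integer polynomials are meant coefficientwise.

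It is known that $h$ can be evaluated efficiently modulo any fixed power of
two \cite{HN}. The following explicit formulae are enough for us.

\begin{lemma}\label{modfour}
\begin{enumerate}
\item[(i)] If $S$ is a matching with vertex set $X$, then
$h_S\equiv x^S\Pf K[V\setminus X]\pmod 2$. If $S$ is not a matching, then
$h_S=0$.
\item[(ii)] $h\equiv\Pf K+2\sum h_{ef}\pmod 4$, where the sum is over the
crossing pairs $\{e,f\}$.
\end{enumerate}
\end{lemma}

\Prf
Part (i) follows by ignoring the signs in the Pfaffian. In (ii), the
coefficient of $x^L$ on the right is $(-1)^{cr(L)}+2cr(L)$, which is
congruent to $1$ modulo $4$.\qed

\begin{defin}\label{cover}
{\rm A {\em cover} of $G$ is a spanning subgraph $F$ in which each component
is a single edge or a cycle. Let $p(F)$ and $c(F)$ be the numbers of
components of these two kinds. The {\em weight} $w(F)$ is the product of
$x_e^2$ over the single edges and of $x_e$ over the edges of the cycles. A
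cover is {\em even} if it has no odd cycle.}
\end{defin}

The next lemma is the classical expansion of a symmetric determinant. It is
the correspondence between signs and cycles used in \cite{ALS}, applied to
the digraph in which each edge of $G$ is replaced by two opposite arcs.

\begin{lemma}\label{sgn}
$\det A=\sum_F(-1)^{p(F)}(-2)^{c(F)}w(F)$, where the sum is over all covers.
\end{lemma}

\Prf
The permutations which contribute to $\det A$ arise by choosing a cover $F$
and one of two directions for each of its cycles. Such a permutation has
$p(F)+c(F)$ orbits. Since $n$ is even, its sign is $(-1)^{p(F)+c(F)}$.\qed

\section{Birkhoff--von Neumann graphs}\label{odd}

Parallel edges do not affect the existence of an odd conformal bicycle, so
in this section $G$ is simple and has even order. Let
$$\beta=\sum_F w(F),$$
where $F$ ranges over the covers having exactly two cycles, both odd.
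Distinct covers have distinct weights. Hence {\em $G$ has an odd conformal
bicycle if and only if $\beta$ is non--zero modulo $2$.}

\begin{theorem}\label{identity}
Modulo $8$ we have
\begin{equation}\label{main}
4\beta\;\equiv\;\det A+h^2-2\sum_e h_e^2+4\sum_{\{e,f\}}h_{ef}^2
-2(-1)^{n/2}h(x^2),
\end{equation}
where the second sum is over all unordered pairs of distinct edges.
\end{theorem}

\Prf
Put
$$T=\sum_{(L,L')}(-1)^{|L\cap L'|}x^Lx^{L'},$$
where the sum is over all ordered pairs of $1$--factors. The union of $L$
and $L'$ is an even cover $F$ with $w(F)=x^Lx^{L'}$ and $p(F)=|L\cap L'|$.
Each even cover arises from exactly $2^{c(F)}$ ordered pairs. Thus
$$T=\sum_{F\text{ even}}(-1)^{p(F)}2^{c(F)}w(F).$$

We use Lemma \ref{sgn} to find the coefficient of $w(F)$ in $\det A+T$.
Write $p=p(F)$ and $c=c(F)$.

Suppose first that $F$ is even. The coefficient is $(-1)^p((-2)^c+2^c)$. It
is zero when $c$ is odd, and divisible by $8$ when $c$ is even and positive.
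When $c=0$, the cover is a $1$--factor and the coefficient is $2(-1)^{n/2}$.

Now suppose that $F$ is not even. As $n$ is even, $F$ has at least two odd
cycles. The coefficient is $(-1)^p(-2)^c$, which modulo $8$ is $4$ if $c=2$
and $0$ if $c\ge3$. Therefore
\begin{equation}\label{half}
\det A+T\equiv 2(-1)^{n/2}h(x^2)+4\beta\pmod 8.
\end{equation}

Finally, $(-1)^j=(1-2)^j\equiv 1-2j+4\binom j2\pmod 8$ for all $j\ge0$.
Taking $j=|L\cap L'|$ in the definition of $T$ gives
$$T\equiv h^2-2\sum_e h_e^2+4\sum_{\{e,f\}}h_{ef}^2\pmod 8.$$
Together with (\ref{half}), this proves (\ref{main}).\qed

\medskip

We evaluate (\ref{main}) in a ring of characteristic $8$ lying over a finite
field of characteristic $2$. This device is taken from \cite{BHK}, where the
characteristic is $4$.

\begin{theorem}\label{oddalg}
There is a randomized algorithm which, given a graph $G$ with a $1$--factor,
uses $O(m^2+n^3)$ arithmetic operations in a ring whose elements have
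$O(\log n)$ bits, and
\begin{enumerate}
\item[(a)] always accepts if $G$ is Birkhoff--von Neumann;
\item[(b)] rejects with probability at least $1/2$ otherwise.
\end{enumerate}
\end{theorem}

\Prf
Let $k=\lceil\log_2 3n\rceil$. By exhaustive search, find a monic polynomial
$g$ of degree $k$ with coefficients in $\{0,1\}$ which is irreducible modulo
$2$. Put $R=\mathbb Z_8[t]/(g)$. Then $\mathbb F=R/2R$ is a field with $2^k$
elements, and every element of $R\setminus 2R$ is a unit. Since $R$ is a
free $\mathbb Z_8$--module, $4y=0$ holds in $R$ if and only if $y\in 2R$.

For each edge $e$, choose $\xi_e\in R$ independently and uniformly from the
polynomials of degree less than $k$ with coefficients in $\{0,1\}$. The
image of $\xi$ in $\mathbb F^m$ is uniformly distributed. If $K(\xi)$ is
singular over $\mathbb F$, accept. Otherwise compute $4\beta(\xi)\in R$ from
(\ref{main}), and accept if and only if it is zero.

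If $G$ is Birkhoff--von Neumann, then $\beta=0$ by Theorem \ref{char}(ii),
and (a) follows. If not, then $h\beta$ is a non--zero polynomial of degree
$3n/2$ over $\mathbb F$. By Lemma \ref{SZ}, with probability at least $1/2$
both $h(\xi)$ and $\beta(\xi)$ are non--zero in $\mathbb F$. In that case
$\det K(\xi)=h(\xi)^2\ne0$ in $\mathbb F$ and $4\beta(\xi)\ne0$ in $R$. This
proves (b).

It remains to evaluate the right side of (\ref{main}) when $K(\xi)$ is
non--singular over $\mathbb F$. For $y\in R$, the elements $y^2$ and $2y$
depend only on $y$ modulo $4$, and the elements $2y^2$ and $4y^2$ depend
only on $y$ modulo $2$. So it is enough to know $\det A(\xi)$ in $R$, the
values $h(\xi)$ and $h(\xi^2)$ modulo $4$, and all $h_e(\xi)$ and
$h_{ef}(\xi)$ modulo $2$.

Over $\mathbb F$ we have $A(\xi)=K(\xi)$ and
$\det K(\xi^2)=(\det K(\xi))^2$. Hence $A(\xi)$, $K(\xi)$ and $K(\xi^2)$ are
invertible over $R$, and Gaussian elimination always finds a unit pivot. It
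gives $\det A(\xi)$ in $O(n^3)$ operations. Applied to rows and columns
simultaneously, it gives $\Pf K(\xi)$ and $\Pf K(\xi^2)$ in the same time.

Next comp the inverse $B$ of $K(\xi)$ over $\mathbb F$; it is again an
alternating matrix. Jacobi's formula for complementary minors says that
$\det K(\xi)[V\setminus X]=\det K(\xi)\det B[X]$. Square roots in
$\mathbb F$ are unique, so for $|X|$ even the same equation holds with
Pfaffians in place of determinants. By Lemma \ref{modfour}(i), for disjoint
edges $e=ab$ and $f=cd$ we have in $\mathbb F$
\begin{align*}
h_e(\xi)&=\xi_e\,h(\xi)\,B_{ab},\\
h_{ef}(\xi)&=\xi_e\xi_f\,h(\xi)\,(B_{ab}B_{cd}+B_{ac}B_{bd}+B_{ad}B_{bc}),
\end{align*}
and $h_{ef}(\xi^2)=h_{ef}(\xi)^2$. All these values take $O(m^2)$
operations. Lemma \ref{modfour}(ii) now gives $h(\xi)$ and $h(\xi^2)$ modulo
$4$.\qed

\begin{cor}\label{find}
If $G$ has an odd conformal bicycle, then one can be found in polynomial
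time with probability at least $1/2$.
\end{cor}

\Prf
Pfaffians, and hence determinants, can be computed with polynomially many
operations in any commutative ring \cite{MSV}. So Lemma \ref{modfour} lets
us evaluate (\ref{main}) at every $\xi$, also for graphs without a
$1$--factor. We can thus test any spanning subgraph of $G$ for an odd
conformal bicycle, and by repetition make the error probability at most
$1/(2m)$. Consider the edges in turn, and delete an edge whenever the test
shows that such a bicycle remains. If no error occurs, we end with a minimal
spanning subgraph having an odd conformal bicycle. This is a cover with
exactly two cycles, both odd.\qed

\medskip

A connected graph with at least one edge is {\em matching covered} if each
of its edges lies in a $1$--factor. The tight cut decomposition associates
with it a list of {\em bricks}, which can be computed in polynomial time.
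The graph is {\em solid} if and only if all these bricks are Birkhoff--von
Neumann (see \cite{CLM1} and \cite[Section 2]{CKWL}). Applying Theorem
\ref{oddalg} to each brick, we obtain:

\begin{cor}\label{solid}
The recognition of solid matching covered graphs, and in particular of solid
bricks, is in {\rm coRP}.\qed
\end{cor}

By \cite{LCKM}, a simple non--planar brick other than the Petersen graph is
solid exactly when it does not have the triangular prism as a conformal
minor. So the same algorithm decides this property too. We leave open the
following part of the question in \cite{CKWL}.

\begin{prob}
Can the vanishing of $\beta$ be decided in deterministic polynomial time?
\end{prob}

\section{PM--compact graphs}\label{even}

Let $\Phi(G)$ be the number of $1$--factors of $G$. Even conformal bicycles
are invisible in (\ref{main}), and we detect them by bounding $\Phi(G)$
instead. For bipartite graphs the sign method does this at once. Their
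structure is already known \cite{WLC}, and we include the argument only as
the model for Theorem \ref{few}.

\begin{prop}\label{bip}
If $G$ is bipartite and PM--compact, then $\Phi(G)\le m+3$.
\end{prop}

\Prf
Regard a $1$--factor $L$ as a permutation, and write $\sgn L=(-1)^{s(L)}$.
Suppose that $L\triangle L'$ has $c(L,L')$ cycles, $t$ of which have length
divisible by four. Then $|L\setminus L'|\equiv c(L,L')-t\pmod 2$, and
$\sgn L\,\sgn L'=(-1)^t$ by \cite[Lemma 2.1]{ALS}. Hence
$$c(L,L')\equiv |L\cap L'|+\bigl(s(L)+n/2\bigr)+s(L')\pmod 2,$$
so the matrix $(c(L,L'))$ has rank at most $m+2$ over $GF(2)$. By Theorem
\ref{char}(i) it is the all--ones matrix minus the identity, whose rank is
at least $\Phi(G)-1$.\qed

\medskip

This formula for $c(L,L')$ is not available in a non--bipartite graph, where
we compare three $1$--factors at a time.

\begin{defin}\label{branch}
{\rm (i) A set $X\subseteq V(G)$ is {\em rigid} if $G[X]$ has exactly one
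$1$--factor. (ii) A {\em branch vertex} of three $1$--factors $L_1,L_2,L_3$
is a vertex at which they use three different edges. (iii) $\mathcal C$ is
the class of $3$--edge--colourable cubic PM--compact graphs.}
\end{defin}

\begin{lemma}\label{parts}
Let $G$ be PM--compact, and let $V(G)$ be partitioned into sets each of
which induces a graph with a $1$--factor. Then at most one of these sets is
not rigid.
\end{lemma}

\Prf
Otherwise there are two $1$--factors of $G$ which use no edge between
different sets and which differ inside two of the sets. Their symmetric
difference is disconnected, contrary to Theorem \ref{char}(i).\qed

\begin{lemma}\label{follow}
Let $L_1,L_2,L_3$ be $1$--factors of a graph, and let $P$ be a path in
$L_1\triangle L_2$ containing no branch vertex. Then either $L_3$ agrees
with $L_1$ at every vertex of $P$, or it agrees with $L_2$ at every vertex
of $P$.
\end{lemma}

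\Prf
At each vertex of $P$, the $1$--factor $L_3$ agrees with exactly one of
$L_1$ and $L_2$. Let $uv$ be an edge of $P$, with $uv\in L_i$ and
$i\in\{1,2\}$. Then $L_3$ agrees with $L_i$ at $u$ if and only if
$uv\in L_3$, and the same holds at $v$.\qed

\begin{lemma}\label{triple}
Let $L_1,L_2,L_3$ be $1$--factors of a PM--compact graph $G$, and suppose
that their set $W$ of branch vertices is not empty. Let
$\Gamma(L_1,L_2,L_3)$ be obtained from $L_1\cup L_2\cup L_3$ by deleting the
components which miss $W$ and suppressing the vertices of degree two. Then
$\Gamma(L_1,L_2,L_3)$ has vertex set $W$ and belongs to $\mathcal C$.
\end{lemma}

\Prf
The vertices of degree three in the union are those of $W$. At a vertex of
degree two, one edge lies in exactly one $L_i$ and the other lies in the
remaining two $1$--factors.

Leave a vertex $w\in W$ along its edge of $L_i$, and continue through
vertices of degree two until $W$ is reached. The edges traversed lie
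alternately in $L_i$ alone and in the other two $1$--factors. An edge of the
second kind has no end in $W$. So the number of edges traversed is odd, and
the last one lies in $L_i$. We do not return to $w$, since $w$ meets only
one edge of $L_i$. Giving this path the colour $i$, we see that
$\Gamma=\Gamma(L_1,L_2,L_3)$ is loopless, cubic and $3$--edge--coloured.

A $1$--factor $N$ of $\Gamma$ {\em lifts} to a $1$--factor $\widehat N$ of
$G$ as follows. On each path corresponding to an edge of $N$, take the
first, third, \ldots\ edges. On each other path, take the second, fourth,
\ldots\ edges. On the deleted components, take the edges of $L_1$. For
distinct $N$ and $N'$, the graph $\widehat N\triangle\widehat{N'}$ is a
subdivision of $N\triangle N'$. So $N\triangle N'$ is a single cycle, and
$\Gamma$ is PM--compact.\qed

\medskip

We shall prove that $\mathcal C$ is finite. The next two lemmas show that a
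rigid set cannot contain almost all vertices of a graph in $\mathcal C$.

\begin{lemma}\label{split}
Let $X$ be a non--empty rigid set in a $3$--edge--colourable cubic graph
$\Gamma$. Then $|\partial X|\ge4$. Moreover, $X$ is the disjoint union of a
pair of vertices and two rigid sets $X_1,X_2$, possibly empty, with
$|\partial X_i|\le|\partial X|$ for $i=1,2$.
\end{lemma}

\Prf
By Theorem \ref{Kotzig}, the $1$--factor of $\Gamma[X]$ contains a bridge
$u_1u_2$ of $\Gamma[X]$. Let $Y_1$ be the vertex set of the component of
$\Gamma[X]-u_1u_2$ containing $u_1$, and let $Y_2=X\setminus Y_1$. Put
$X_i=Y_i\setminus\{u_i\}$. The only edge between $Y_1$ and $Y_2$ is
$u_1u_2$. So the $1$--factor of $\Gamma[X]$ restricts to a $1$--factor of
$\Gamma[X_i]$, which must be unique. In particular $|Y_i|$ is odd.

Let $d_i$ be the number of edges from $Y_i$ to $V(\Gamma)\setminus X$. Each
colour class meets $\partial Y_i$, so $d_i=|\partial Y_i|-1\ge2$. Hence
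$|\partial X|=d_1+d_2\ge4$. At most two edges join $u_i$ to $X_i$, and so
$|\partial X_i|\le d_i+2\le d_1+d_2$.\qed

\medskip

From now on $\kappa=5\cdot10^8$.

\begin{lemma}\label{large}
Let $\Gamma\in\mathcal C$ have $n$ vertices, and let $Z$ be a non--empty set
of vertices whose complement is rigid. Then $n\le\kappa|Z|$.
\end{lemma}

\Prf
Write $V=V(\Gamma)$. We may assume that $n>2$ and $Z\ne V$. By Theorem
\ref{char}(i), any two colour classes form a Hamilton cycle, so $\Gamma$ is
bridgeless.

Suppose that $u$ and $v$ are joined by parallel edges. The colour class of
one of them gives a $1$--factor on $V\setminus\{u,v\}$. By Lemma
\ref{parts} this set is rigid. But at most two edges leave it, contrary to
Lemma \ref{split}. Thus $\Gamma$ is simple, and Theorem \ref{LovPlu} gives
\begin{equation}\label{lower}
\log_2\Phi(\Gamma)\ge n/a,\qquad\text{where } a=3656.
\end{equation}

Apply Lemma \ref{split} to $V\setminus Z$, then to the non--empty sets among
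$X_1,X_2$, and so on. We obtain a rooted tree with at most $n/2$ nodes, in
which each node has at most two children. Every node is a rigid set $X$ with
$|\partial X|\le|\partial Z|\le3|Z|$. We say that it {\em owns} the pair of
vertices removed when it is split. Thus $X$ consists of the vertices owned
by its descendants, where a node counts as its own descendant.

Put $\ell=\lceil n/(16a)\rceil$. As long as at least $\ell$ nodes remain,
choose a deepest node having at least $\ell$ remaining descendants, and
remove these descendants. At most $2\ell-1$ nodes are removed in this step.
Let the vertices which they own form one {\em part}. At the end, let the
vertices owned by the remaining nodes form one more part, and take $Z$ as
the last part.

This partitions $V$ into parts of size at most $4\ell+|Z|$. The number of
chosen nodes is at most $n/(2\ell)\le8a$. An edge joining two parts other
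than $Z$ lies in $\partial X$, where $X$ is the node chosen for the earlier
of the two parts. Hence the set $D$ of edges joining different parts
satisfies $|D|\le3(8a+1)|Z|$.

Fix $D'\subseteq D$, and suppose that some $1$--factor $L$ has
$L\cap D=D'$. All such $L$ are obtained by deleting the ends of $D'$ and
choosing a $1$--factor in what is left of each part. By Lemma \ref{parts},
there is more than one choice in at most one part. A graph of maximum degree
at most three on $s$ vertices has at most $3^{s/2}\le2^s$ $1$--factors.
Summing over $D'$, we get
$$\log_2\Phi(\Gamma)\le 3(8a+1)|Z|+4\ell+|Z|\le(24a+8)|Z|+\frac n{4a}.$$
With (\ref{lower}), this gives
$n\le\frac{4a}3(24a+8)|Z|\le33a^2|Z|\le\kappa|Z|$.\qed

\begin{theorem}\label{finite}
Every graph in $\mathcal C$ has at most
$n_0=4\kappa(10\kappa^2+2)^{2\kappa}$ vertices.
\end{theorem}

\Prf
Suppose that $\Gamma\in\mathcal C$ has $n>n_0$ vertices, and let
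$L_1,L_2,L_3$ be its colour classes. Then $H=L_1\cup L_2$ is a Hamilton
cycle. Call the edges of $L_3$ {\em chords}. For any $1$--factor $N$, the
branch vertices of $L_1,L_2,N$ are the ends of the chords in $N$.

We first show that {\em every chord $e$ lies in a $1$--factor with at most
$\kappa$ chords.} Choose a $1$--factor $N$ containing $e$ whose set $F$ of
chords is as small as possible. By Lemma \ref{triple}, the graph
$\Gamma'=\Gamma(L_1,L_2,N)$ belongs to $\mathcal C$ and has $2|F|$ vertices.
Its edges are the chords in $F$ and the arcs of $H$ between consecutive ends
of these chords. Let $N'$ be a $1$--factor of $\Gamma'$ containing $e$. Its
lift contains $e$ and has $N'\cap F$ as its set of chords. By minimality
$F\subseteq N'$, and so $N'=F$. Thus the complement of the two ends of $e$
is rigid in $\Gamma'$. Lemma \ref{large} gives $2|F|\le2\kappa$, as claimed.

There are $n/2$ chords. So the family $\mathcal N$ of $1$--factors with at
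most $\kappa$ chords has at least $n/(2\kappa)$ members. We shall find two
members which are close to each other.

Put $q=5\kappa^2$, and divide the vertices of $H$ into consecutive non--empty
intervals $I_1,\ldots,I_q$, each of size at most $2n/q$. Associate with
$N\in\mathcal N$ a word of length $q$ as follows. The $j$th letter is $0$ if
$I_j$ contains an end of a chord in $N$. Otherwise, by Lemma \ref{follow},
there is an $i\in\{1,2\}$ such that $N$ agrees with $L_i$ at every vertex of
$I_j$, and the letter is $i$.

Such a word has at most $2\kappa$ zeros. By Lemma \ref{follow} again, it is
constant on each of its at most $2\kappa+1$ maximal runs of non--zero
letters. Hence the number of words is at most
$$(q+1)^{2\kappa}\,2^{2\kappa+1}=\frac{n_0}{2\kappa}<|\mathcal N|.$$
So two distinct members $N,N^*$ of $\mathcal N$ have the same word. They
agree at every vertex outside the intervals with letter $0$. Therefore the
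vertex set $Z$ of the cycle $N\triangle N^*$ has size at most
$4\kappa n/q$.

The graph $\Gamma[Z]$ has at least two $1$--factors, and $N\cap N^*$ is a
$1$--factor of $\Gamma-Z$. By Lemma \ref{parts}, the complement of $Z$ is
rigid. Now Lemma \ref{large} gives $n\le4\kappa^2n/q=4n/5$, a
contradiction.\qed

\begin{theorem}\label{few}
Every PM--compact graph $G$ with $m$ edges satisfies
$\Phi(G)\le(m+1)^{n_0+1}$.
\end{theorem}

\Prf
Suppose not. By Theorem \ref{Sauer}, the $1$--factors of $G$ shatter a set
$S$ of $s=n_0+2$ edges. Note that $s$ is even. Choose $1$--factors
$L_1\supseteq S$ and $L_2$ disjoint from $S$. Then $C=L_1\triangle L_2$ is a
single cycle containing $S$. Number the edges of $S$ as $e_1,\ldots,e_s$ in
their cyclic order on $C$, and choose a $1$--factor $L_3$ with
$$L_3\cap S=\{e_1,e_3,\ldots,e_{s-1}\}.$$

Deleting the edges of $S$ from $C$ leaves $s$ disjoint paths. Each of them
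joins an end of an edge of odd index to an end of an edge of even index. So
$L_3$ agrees with $L_1$ at exactly one end of the path. By Lemma
\ref{follow}, the path contains a branch vertex of $L_1,L_2,L_3$. By Lemma
\ref{triple}, $\Gamma(L_1,L_2,L_3)$ is then a member of $\mathcal C$ with
more than $n_0$ vertices. This contradicts Theorem \ref{finite}.\qed

\begin{theorem}\label{evenalg}
There is a deterministic polynomial time algorithm which, given a graph $G$
with a $1$--factor, either finds an even conformal bicycle, or lists all
$1$--factors of $G$ and reports correctly that $G$ is PM--compact.
\end{theorem}

\Prf
Order the edges as $e_1,\ldots,e_m$. For $0\le i\le m$ and
$I\subseteq\{e_1,\ldots,e_i\}$, let $\mathcal F(i,I)$ be the family of
$1$--factors $L$ with $L\cap\{e_1,\ldots,e_i\}=I$. The pairs $(i,I)$ for
which this family is non--empty form a rooted binary tree of depth $m$,
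whose leaves are the $1$--factors. The children of a node can be found with
Edmonds' matching algorithm (see \cite{LP}).

Search this tree depth first. Before leaving a node, compare all pairs of
$1$--factors found below it. If some symmetric difference has more than one
cycle, output two of its cycles and stop; they form an even conformal
bicycle. If the search leaves the root without stopping, then $G$ is
PM--compact by Theorem \ref{char}(i).

We now bound the running time. For a node $(i,I)$, delete from $G$ the edges
of $\{e_1,\ldots,e_i\}\setminus I$, and all edges outside $I$ which share an
end with an edge of $I$. The $1$--factors of the resulting spanning subgraph
are exactly the members of $\mathcal F(i,I)$. If the search has left
$(i,I)$, then this subgraph is PM--compact, and so
$|\mathcal F(i,I)|\le(m+1)^{n_0+1}$ by Theorem \ref{few}.

At any moment the path from the root to the current node has at most $m+1$
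nodes. Every leaf found earlier lies below a child of one of these nodes
which the search has already left. Hence at most $2(m+1)^{n_0+2}+1$ leaves
are ever reached. Every node visited lies above one of these leaves, so the
numbers of nodes visited and of comparisons made are polynomial in $m$.\qed

\medskip

The algorithm does not use the value of $n_0$, so any improvement of Theorem
\ref{few} improves its running time bound. Comparing Theorem \ref{few} with
Theorem \ref{LovPlu}, we can also remove the assumption of
$3$--edge--colourability from the finiteness statement.

\begin{cor}\label{cubic}
Only finitely many simple bridgeless cubic graphs are PM--compact.\qed
\end{cor}

We have made no attempt to optimize the constants. Proposition \ref{bip} and
Corollary \ref{cubic} suggest two questions.

\begin{prob}
Is $\Phi(G)=O(m)$ for all PM--compact graphs $G$?
\end{prob}

\begin{prob}
Which simple bridgeless cubic graphs are PM--compact?
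\end{prob}

\section{Appendix: small examples}

The table evaluates the terms of (\ref{main}) with all variables equal to
$1$, so that $h(x^2)=h=\Phi(G)$. The column headed RHS is the right side of
(\ref{main}); in every row it is congruent to $4\beta$ modulo $8$. The last
two columns show whether the graph is Birkhoff--von Neumann and whether it
is PM--compact.

\begin{center}
{\footnotesize
\begin{tabular}{lrrrrrrcc}
\toprule
 & $\det A$ & $h$ & $\sum h_e^2$ & $\sum h_{ef}^2$ & RHS & $\beta$ & BvN & PM--compact\\
\midrule
$K_4$     & $-3$ & $3$ & $6$   & $3$  & $0$   & $0$ & $\checkmark$ & $\checkmark$\\
$K_{3,3}$ & $0$  & $6$ & $36$  & $18$ & $48$  & $0$ & $\checkmark$ & $\checkmark$\\
Cube      & $9$  & $9$ & $108$ & $78$ & $168$ & $0$ & $\checkmark$ & $\times$\\
Prism     & $0$  & $4$ & $18$  & $12$ & $36$  & $1$ & $\times$ & $\checkmark$\\
Petersen  & $48$ & $6$ & $60$  & $60$ & $216$ & $6$ & $\times$ & $\checkmark$\\
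\bottomrule
\end{tabular}}
\end{center}

\noindent{\bf Note:} The six odd conformal bicycles of the Petersen graph
cancel modulo two at this point. This is why the variables in Theorem
\ref{oddalg} take their values in a larger ring.

\end{document}
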